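\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}

\title{A short steady-state analysis of shortest expected delay routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two exponential servers with rates $1$ and $s \in \Nat$ are fed by a Poisson stream, and every customer picks the queue in which the expected delay is smaller. Selen, Adan, Kapodistria and van Leeuwaarden showed that, outside a finite set defined through spectral radii, the equilibrium distribution is a series of product forms indexed by an $(s+1)$-fold tree. We give a short, self-contained proof. The probabilities are written as differences of a potential, for which compensation along the switching line is Lagrange interpolation. One formula then supplies both the initial solution and the horizontal compensation steps. The proof also settles the size of the exceptional set: the series is valid at all but at most $s-1$ states, for every stable load and every tie-breaking probability.
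\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns two parallel queues under shortest expected delay (SED) routing. Server 1 works at rate $1$ and server 2 at rate $s$, a positive integer. Service times are independent and exponential, and arrivals form a Poisson process of rate $\la > 0$. A customer who finds $i$ customers in queue 1 and $k$ in queue 2 compares the expected delays $i+1$ and $(k+1)/s$, joins the queue with the smaller one, and stays there until served. A tie goes to queue 1 with probability $q \in [0,1]$. Throughout,
\begin{equation}
\rho \coloneqq \la/(1+s) < 1 .
\end{equation}
The queue lengths form a random walk in the quadrant whose rates change across a switching line.

For $s = 1$ the policy is to join the shortest queue. Kingman \cite{Kingman} and Flatto and McKean \cite{FM} analyzed that model by generating functions, and Cohen \cite{Cohen} did so for unequal servers. Dester, Fricker and Tibi \cite{DFT} give a more elementary treatment. The \textit{compensation approach} of Adan, Wessels and Zijm \cite{AWZ90,AWZ91} works with the equilibrium equations directly. It adds product forms one after another, each repairing the error that an earlier one leaves on a boundary. Selen, Adan, Kapodistria and van Leeuwaarden \cite{SAKL} solved the SED system in this way, and theirs is the only proof of their theorem that we know. Our aim is a simpler one. We use no result of \cite{SAKL}; apart from basic facts on Markov chains and analytic functions, the tools are Rouch\'e's theorem and Lagrange interpolation.

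Section~\ref{sec:equations} sets up the equilibrium equations. Section~\ref{sec:contribution} recalls the theorem of \cite{SAKL} and says what is new here. The series is derived in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes. Two appendices translate the result into the formulation of \cite{SAKL}.

\section{Equilibrium equations}\label{sec:equations}

We keep the queue lengths $(i,k)$ as coordinates and write $d = k - si$ and $\La = \la + 1 + s$. An arrival joins queue 1 with probability
\begin{equation}
\theta(i,k) = \begin{cases} 1, & d \ge s, \\ q, & d = s-1, \\ 0, & d \le s-2. \end{cases}
\end{equation}
States with $d = s-1$ are \textit{tie states}. The \textit{free walk} on $\Int^2$ makes the jumps $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ at rates $\la\theta$, $\la(1-\theta)$, $1$, $s$. The SED process is the walk on $\Nat_0^2$ obtained by suppressing the jumps out of the quadrant. Both are irreducible: a long run of arrivals makes both coordinates large, and services then lead to any smaller state.

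For functions $f$ on $\Int^2$ define
\begin{equation}
\begin{aligned}
K_1 f(i,k) &= \La f(i,k) - f(i+1,k) - s f(i,k+1) - \la f(i-1,k), \\
K_2 f(i,k) &= \La f(i,k) - f(i+1,k) - s f(i,k+1) - \la f(i,k-1).
\end{aligned}
\end{equation}
These operators have constant coefficients, so they commute. The equilibrium equations of the free walk are
\begin{equation}\label{eq:free}
K_1(\theta f) + K_2\bigl((1-\theta) f\bigr) = 0 .
\end{equation}

The coordinates used in \cite{SAKL} are $m = \min(i,\lfloor k/s \rfloor)$, $n = \lfloor k/s \rfloor - i$ and $r = k \bmod s$. Thus $d = sn + r$ and $m + |n| = \max(i,\lfloor k/s \rfloor)$. In those coordinates the switching line is the \textit{horizontal boundary} and the axes are the \textit{vertical boundary}, and we keep these names. Put
\begin{equation}
\Omega = \{ (i,k) \in \Int^2 : m + |n| \ge 1 \}, \qquad \cS = \Omega \cap \Nat_0^2, \qquad e = (0,s-1).
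\end{equation}
The complement of $\Omega$ is $\{ i \le 0,\ k \le s-1 \}$. By the definition of $\theta$,
\begin{equation}\label{eq:entrance}
\text{every jump into $\Omega$ from its complement starts at $e$.}
\end{equation}

At a state of $\cS$ off the axes, \eqref{eq:free} is also the equilibrium equation of the SED process. On an axis it contains two extra terms, the flows out of and into the quadrant. They cancel if
\begin{subequations}\label{eq:vertical}
\begin{align}
f(0,k) &= \la f(-1,k), \quad k \ge s, \label{eq:vertical1} \\
s f(i,0) &= \la f(i,-1), \quad i \ge 1. \label{eq:vertical2}
\end{align}
\end{subequations}
So \eqref{eq:free} on $\cS$ and \eqref{eq:vertical} together imply the SED equilibrium equations on $\cS$.

\section{The compensation series and our contribution}\label{sec:contribution}

For the symmetric shortest queue, compensation produces a single sequence of product forms \cite{AWZ90}. Unequal servers lead to a binary tree \cite{AWZ91}, and Erlang services or arrivals lead to trees of higher degree \cite{AW96,AKL}. For the SED system, the tree of \cite{SAKL} starts at $\al = \rho^{1+s}$. A horizontal step attaches to each $\al$ a vector $\mathbf{h}$ and $s+1$ numbers $\be$ with coefficients $\eta$. Of these numbers, $s$ serve the region $n \ge 1$ and one serves $n \le -1$. A vertical step attaches to each $\be$ a new parameter $\al'$ with a coefficient $\nu$. The vector $\mathbf{p}(m,n)$ of equilibrium probabilities, indexed by $r$, is then
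\begin{equation}\label{eq:SAKL}
\begin{aligned}
\mathbf{p}(m,n) &= C \sum\nolimits_{\pm} \bigl( \eta\, \al^m\, \mathbf{i}_\pm(\al,\be) + \nu\, (\al')^m\, \mathbf{i}_\pm(\al',\be) \bigr) \be^{|n|}, \quad \pm n \ge 1, \\
\mathbf{p}(m,0) &= C \sum \al^m \mathbf{h}.
\end{aligned}
\end{equation}
The first sum runs over the $\be$'s of the relevant region and the second over all $\al$'s. The vectors $\mathbf{i}_\pm$ are recalled in Appendix~\ref{app:series}. The main theorem of \cite{SAKL} (Theorem~5.20; we use the numbering of the arXiv version) states that \eqref{eq:SAKL} holds for $m + |n| > N$ and for $(m,n) = (N,0)$, and that the remaining probabilities are determined by the equilibrium equations with $m + |n| \le N$. The index $N$ is defined by the spectral radii of three families of matrices, see Appendix~\ref{app:N}.

The proof in \cite{SAKL} obtains the initial solution from an auxiliary Markov process. It locates the $\be$'s as zeros of two determinants, using scalar and matrix versions of Rouch\'e's theorem, Lagrange inversion and Pringsheim's theorem. Each horizontal step is a system of $2s+1$ linear equations, which degenerates as $\al \to 0$ and must be rescaled to establish convergence.

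\textbf{Our contribution.} We keep the tree of \cite{SAKL}, and the plan, going back to \cite{AWZ91}, of proving convergence by a ratio test. The simplification has three sources.
\begin{enumerate}[label=(\roman*)]
\item In the coordinates $(i,k)$, each vector product form in \eqref{eq:SAKL} is a scalar $x^i y^k$. The determinants become quadratics, and the scalar Rouch\'e theorem finds all roots.
\item Since $K_1$ and $K_2$ commute, \eqref{eq:free} holds if $\la\theta f = -K_2 g$ and $\la(1-\theta) f = K_1 g$ for a potential $g$, much as a stream function yields a divergence-free field. For $g$, the horizontal step is Lagrange interpolation and has a closed form. The initial solution is this same step applied to the potential $\rho^{i+k}$.
\item With the right weight on each term, the total weight of a level of the tree eventually contracts. This gives convergence whenever $m + |n| \ge 1$. It also shows that $N = 1$ always, the value computed in \cite[Table~2]{SAKL} for ten choices of the parameters.
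\end{enumerate}
Some further ingredients are known. The splitting by $s$-th roots in Lemma~\ref{lem:roots} is used in \cite{SAKL}. Property \eqref{eq:entrance} underlies the auxiliary process there, and is pointed out for the shortest queue in \cite{DFT}. Explicitly solvable Vandermonde systems are familiar from Erlang queues, see e.g.~\cite{AZ}. Lemma~\ref{lem:foster} is a form of Foster's criterion \cite{Foster}.

\section{Compensation through a potential}\label{sec:proof}

\subsection{Outline}

Section~\ref{sub:prelim} contains a uniqueness lemma, the description of the product forms, and the construction of solutions from a potential. The horizontal and vertical steps are given in Sections~\ref{sub:horizontal} and \ref{sub:vertical} and iterated in Section~\ref{sub:tree}. Section~\ref{sub:convergence} proves convergence and the main theorem.

\subsection{Preliminary results}\label{sub:prelim}

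\begin{lemma}[Uniqueness]\label{lem:foster}
Consider the SED process or the free walk. Let $\phi$ be an absolutely summable complex function which, at each state, either vanishes or satisfies the equilibrium equation of that state. Then $|\phi|$ satisfies all equilibrium equations. If $\phi$ vanishes somewhere, it vanishes everywhere.
\end{lemma}

\begin{proof}
Let $Q$ be the generator and $\Pi = I + Q/\La$, a stochastic matrix. The hypothesis gives $|\phi| \le |\phi| \Pi$ at every state. Both sides have the same finite sum, so they are equal. The last claim follows from irreducibility.
\end{proof}

A pair $(x,y)$ of non-zero complex numbers is a \textit{point}
\begin{equation}
\begin{aligned}
&\text{of type 1 if} \quad x + sy + \la/x = \La \quad \text{and} \quad |y| < 1, \\
&\text{of type 2 if} \quad x + sy + \la/y = \La \quad \text{and} \quad |x| < 1.
\end{aligned}
\end{equation}
The product form $x^i y^k$ is then annihilated by $K_1$ or by $K_2$, respectively. A point is \textit{small} if $|x|,|y| < 1$ and \textit{large} otherwise. Its \textit{mirror image} is $(\la/x,y)$ for type 1 and $(x,\la/(sy))$ for type 2, and is a point of the same type. We write $\al = xy^s$, and $\be = y^s$ for type 1, $\be = x$ for type 2. Then
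\begin{equation}\label{eq:dictionary}
x^i y^k = \al^m \be^{|n|} y^r \qquad \text{for $n \ge 0$ (type 1) or $n \le 0$ (type 2).}
\end{equation}
Fractional powers below are principal values.

\begin{lemma}[Roots]\label{lem:roots}\hspace*{1em}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The mirror image of a large point is small. A large point satisfies $\re x > 1 + s(1-|y|)$ if it is of type 1, and $\re y > 1 + (1-|x|)/s$ if it is of type 2.
\item For $0 < |\al| < 1$ there are exactly $s+1$ large points $(x_j,y_j)$ with $x_j y_j^s = \al$. Of these, $s$ are of type 1; we label them $1,\ldots,s$. The numbers $y_j x_j^{1/s}$, $j \le s$, are the $s$ distinct $s$-th roots of $\al$.
\item The only point with $x = y$ is $(\rho,\rho)$. It is small and of both types.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $|y| < 1$. On $|x| = 1$ we have $|(\La - sy)x| > 1 + \la \ge |x^2 + \la|$. By Rouch\'e's theorem, $x^2 - (\La - sy)x + \la$ has one root $X(y)$ of modulus greater than $1$, and the other root $\la/X(y)$ has modulus less than $1$. Being simple, $X(y)$ is analytic in $y$. From $|X(y) - \La| < s|y| + \la$ we get $\re X(y) > 1 + s(1-|y|)$. Likewise, for $|x| < 1$ the polynomial $sy^2 - (\La - x)y + \la$ has one root inside the unit circle and an analytic root $Y(x)$ outside it, with $|sY(x) - \La| < |x| + \la$.

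(ii) The points of type 1 correspond to the solutions of $y X(y)^{1/s} = \sigma$ in the unit disc, where $\sigma^s = \al$. The left-hand side has a single zero, and its modulus exceeds $|\sigma|$ on each circle $|y| = R$ with $|\sigma| < R < 1$. By Rouch\'e's theorem each $\sigma$ gives exactly one solution. In the same way $x Y(x)^s = \al$ has exactly one solution in the unit disc.

(iii) For $x = y$ both defining equations reduce to $(x-1)(x-\rho) = 0$.
\end{proof}

The next lemma glues a solution of $K_1 u = 0$ to a solution of $K_2 v = 0$ along the strip $0 \le d \le s-1$.

\begin{lemma}[Potential]\label{lem:potential}
Suppose that $K_1 u = K_2 v = 0$ and $u(i,k) - v(i,k) = \al^i W(d)$ on $\Int^2$, where for some constant $T$
\begin{equation}\label{eq:W}
W(0) = \cdots = W(s-1) = 0, \qquad W(s) = qT, \qquad \al W(-1) = (1-q)sT .
\end{equation}
Let $g = u$ for $d \ge 0$ and $g = v$ for $d \le s-1$. Then $f(i,k) = g(i,k-1) - g(i-1,k)$ solves \eqref{eq:free} on $\Int^2$, and $\la f = sT\al^i$ at the tie states.
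\end{lemma}

\begin{proof}
Note that $\la f = K_1 g - K_2 g$. The operator $K_1$ involves the values $d$, $d+1$ and $d \pm s$, and $g - u$ vanishes for $d \ge 0$. So $K_1 g = K_1(g-u)$ vanishes for $d \ge s$, and equals $\al^{i+1} W(-1) = (1-q)sT\al^i$ for $d = s-1$. The operator $K_2$ involves $d$, $d \pm 1$ and $d - s$, and $g - v$ vanishes for $d \le s-1$. So $-K_2 g = -K_2(g-v)$ vanishes for $d \le s-2$, and equals $s\al^i W(s) = qsT\al^i$ for $d = s-1$. Hence $\la\theta f = -K_2 g$ and $\la(1-\theta)f = K_1 g$ everywhere, and \eqref{eq:free} follows from $K_1 K_2 = K_2 K_1$.
\end{proof}

\subsection{Horizontal compensation and the initial solution}\label{sub:horizontal}

A \textit{term} is a point $(x,y)$ of a specified type together with a complex coefficient $c$. Its \textit{amplitude} is
\begin{equation}\label{eq:amplitude}
a = c\,(1/y - 1/x) \quad \text{(type 1)}, \qquad a = c\,(1/x - 1/y) \quad \text{(type 2)}.
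\end{equation}
The coefficient belongs to the potential $g$ and the amplitude to the solution $f$.

Take a small term with point $(x_0,y_0)$ and coefficient $c_0$. Let $\al = x_0 y_0^s$, and let $(x_j,y_j)$, $1 \le j \le s+1$, be the large points of Lemma~\ref{lem:roots}(ii). The numbers $y_0,\ldots,y_{s+1}$ are distinct, because $y_j$ determines $x_j$. Put
\begin{equation}
G = \prod_{j=1}^s x_j^{1/s}, \qquad D = qG + (1-q)s y_{s+1}, \qquad \tau = qG/D .
\end{equation}
By Lemma~\ref{lem:roots}(i), $x_1,\ldots,x_s$ and $y_{s+1}$ lie in the open right half-plane. So do the geometric mean $G$ and therefore $D$. In particular $D \ne 0$. Give the large points the coefficients
\begin{equation}\label{eq:c}
c_j = -c_0 \Bigl( 1 - \tau + \tau \frac{y_j}{y_0} \Bigr) L_j, \qquad L_j = \prod_{1 \le t \le s+1,\ t \ne j} \frac{y_0 - y_t}{y_j - y_t}.
\end{equation}
The small term and these $s+1$ large terms form a \textit{family}.

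\begin{lemma}[Horizontal compensation]\label{lem:horizontal}
Let $\sum_1$ and $\sum_2$ denote sums over the terms of type 1 and of type 2 in a family. The function
\begin{equation}\label{eq:f}
f(i,k) = \begin{cases}
\sum_1 a\, x^i y^k, & d > 0, \\
-\sum_1 c\, x^{i-1} y^k - \sum_2 c\, x^i y^{k-1}, & d = 0, \\
\sum_2 a\, x^i y^k, & d < 0,
\end{cases}
\end{equation}
solves \eqref{eq:free} on $\Int^2$. At the tie states $\la f = sT\al^i$, where
\begin{equation}\label{eq:T}
T = \frac{c_0\, G\, P(y_0)}{D\, y_0}, \qquad P(y) = \prod_{j=1}^{s+1} (y - y_j).
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:potential} to $u = \sum_1 c\, x^i y^k$ and $v = -\sum_2 c\, x^i y^k$, for which $f$ is \eqref{eq:f}. Here
\begin{equation}\label{eq:WE}
W(d) = \sum_{j=0}^{s+1} c_j y_j^d = c_0 \Bigl( (1-\tau) E(d) + \frac{\tau}{y_0} E(d+1) \Bigr),
\end{equation}
where $E(d) = y_0^d - \sum_{j=1}^{s+1} L_j y_j^d$ is the error at $y_0$ in the Lagrange interpolation of $y^d$ at the nodes $y_1,\ldots,y_{s+1}$. It vanishes for $0 \le d \le s$. The interpolating polynomials of $y^{s+1}$ and $y^{-1}$ are $y^{s+1} - P(y)$ and $(1 - P(y)/P(0))/y$, so
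\[
E(s+1) = P(y_0), \qquad E(-1) = \frac{P(y_0)}{y_0 P(0)} .
\]
By Lemma~\ref{lem:roots}(ii), $\prod_{j \le s} (-y_j x_j^{1/s}) = -\al$, that is, $P(0) = \al y_{s+1}/G$. Substituting in \eqref{eq:WE}, with $\tau = qG/D$ and $1 - \tau = (1-q)s y_{s+1}/D$, gives \eqref{eq:W}.
\end{proof}

The \textit{initial term} is the point $(\rho,\rho)$, regarded as of type 1, with coefficient $1$. The function \eqref{eq:f} of its family is the \textit{initial solution} $f_*$. It has $\al = \rho^{1+s}$, and $f_*(e) \ne 0$ by \eqref{eq:T}. The initial term itself has amplitude zero, so it causes no error in \eqref{eq:vertical}.

\subsection{Vertical compensation}\label{sub:vertical}

The error that a large term causes in \eqref{eq:vertical} is removed by its mirror image.

\begin{lemma}[Vertical compensation]\label{lem:vertical}
Consider a large term with point $(x,y)$, amplitude $a$ and $|\al| \le \rho^{1+s}$. Let $(x',y')$ be the mirror image and $\al' = x'(y')^s$.
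\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|\al'| < |\be| < |\al|/(2-\rho)$.
\item There is exactly one term at $(x',y')$, the \emph{mirror term}, with amplitude
\begin{equation}\label{eq:mirror}
a' = a\, \frac{1 - x'}{x - 1} \quad \textup{(type 1)}, \qquad a' = a\, \frac{1 - y'}{y - 1} \quad \textup{(type 2)}.
\end{equation}
The function $a\, x^i y^k + a' (x')^i (y')^k$ satisfies \eqref{eq:vertical1} for type 1 and \eqref{eq:vertical2} for type 2.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mirror image is small and has the same $\be$, so $|\al'| < |\be| < |\al|$. Thus $|y| < \rho$ for type 1 and $|x| < \rho$ for type 2. By Lemma~\ref{lem:roots}(i), $|\al/\be|$ exceeds $1 + s(1-\rho)$ or $(1 + (1-\rho)/s)^s$, respectively. Both numbers are at least $2 - \rho$.

(ii) Since $|\al'| < \rho^{1+s}$, Lemma~\ref{lem:roots}(iii) gives $x' \ne y'$, so \eqref{eq:amplitude} can be solved for the coefficient. For type 1, \eqref{eq:vertical1} reads $a(1 - \la/x) + a'(1 - \la/x') = 0$, which holds because $xx' = \la$. For type 2, \eqref{eq:vertical2} reads $a(s - \la/y) + a'(s - \la/y') = 0$, which holds because $syy' = \la$.
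\end{proof}

\subsection{Constructing the series}\label{sub:tree}

Level $0$ of the tree is the family of the initial term. Level $l+1$ consists of the families of the mirror terms of all large terms at level $l$. So level $l$ has $(s+1)^l$ families, and by Lemma~\ref{lem:vertical}(i) its terms satisfy
\begin{equation}\label{eq:decay}
|\al| \le \rho^{1+s} (2-\rho)^{-l}, \qquad |\be| \le \rho .
\end{equation}
Our candidate for the equilibrium distribution, up to a constant, is the sum of the functions \eqref{eq:f} over the tree:
\begin{equation}\label{eq:F}
F = \sum_{\text{families}} f .
\end{equation}

\subsection{Absolute convergence}\label{sub:convergence}

Let $x_\pm$ be the roots of $x^2 - \La x + \la$ and $y_\pm$ those of $sy^2 - \La y + \la$. Evaluating these polynomials at $0$ and $1$ shows that $0 < x_- < 1 < x_+$, $0 < y_- < 1 < y_+$ and
\begin{equation}\label{eq:limitroots}
(1 - x_-)(x_+ - 1) = s, \qquad (1 - y_-)(y_+ - 1) = 1/s .
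\end{equation}
All limits below are for $l \to \infty$ and are uniform over level $l$. Large points have $|\be| < |\al| \to 0$, so they tend to $(x_+,0)$ or $(0,y_+)$ according to their type. Small points therefore tend to $(x_-,0)$ or $(0,y_-)$. Hence $G \to x_+$, $D$ has a positive limit, and $\tau$ has a limit $\tau_* \in [0,1]$.

Define the \textit{weight} of a term as $w = |c\, y^{s-1}|$.

\begin{proposition}\label{prop:weight}
The sum of the weights of all terms in the tree is finite.
\end{proposition}

\begin{proof}
\textit{Vertical step.} By \eqref{eq:amplitude}, \eqref{eq:mirror} and \eqref{eq:limitroots}, passing from a large term of type 1 or 2 to its mirror term multiplies the weight by, respectively,
\begin{align*}
\Bigl| \frac{1-x'}{x-1} \cdot \frac{1 - y/x}{1 - y/x'} \Bigr| &\to V_1 \coloneqq \frac{(1-x_-)^2}{s}, \\
\Bigl| \frac{1-y'}{y-1} \cdot \frac{1 - x/y}{1 - x/y'} \Bigr| \, \Bigl| \frac{y'}{y} \Bigr|^{s-1} &\to V_2 \coloneqq s (1-y_-)^2 \Bigl( \frac{y_-}{y_+} \Bigr)^{s-1}.
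\end{align*}
Since $s y_-^{s-1}(1 - y_-) \le 1 - y_-^s$, we have
\begin{equation}\label{eq:V}
sV_1 < 1, \qquad V_2 < 1 .
\end{equation}

\textit{Horizontal step.} In a family, put $z_j = y_j/y_0$. By \eqref{eq:c}, $c_j y_j^{s-1} = -b_j\, c_0 y_0^{s-1}$, where
\begin{align*}
b_j &= (1 - \tau + \tau z_j)\, \frac{y_{s+1} - y_0}{y_{s+1} - y_j} \prod_{1 \le t \le s,\ t \ne j} \frac{1 - z_t}{1 - y_t/y_j}, \qquad 1 \le j \le s, \\
b_{s+1} &= \Bigl( \tau + (1-\tau) \frac{y_0}{y_{s+1}} \Bigr) \prod_{t=1}^s \frac{1 - z_t}{1 - y_t/y_{s+1}} .
\end{align*}
Let $1 \le j \le s$. Then $z_j^s = x_0/x_j$, so $|z_j| < 1$. By Lemma~\ref{lem:roots}(ii), the ratios $z_t/z_j = y_t/y_j$, $1 \le t \le s$, approach the $s$ distinct $s$-th roots of unity $\omega$. From $\prod_{\omega \ne 1} (1 - \omega z) = 1 + z + \cdots + z^{s-1}$ we obtain
\begin{align*}
b_j &= \frac{1}{s} \Bigl( 1 - \frac{y_0}{y_+} \Bigr) \Bigl( 1 - \tau_* + \tau_* \frac{x_0}{x_+} + \sum_{t=1}^{s-1} z_j^t \Bigr) + o(1), \\
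b_{s+1} &= \Bigl( \tau_* + (1 - \tau_*) \frac{y_0}{y_+} \Bigr) \Bigl( 1 - \frac{x_0}{x_+} \Bigr) + o(1).
\end{align*}
Put $\delta_1 = \tau_*(1 - x_-/x_+)$ and $\delta_2 = (1-\tau_*)(1 - y_-/y_+)$, both in $[0,1]$. If the small term is of type 1, then $(x_0,y_0) \to (x_-,0)$. If it is of type 2, then $(x_0,y_0) \to (0,y_-)$ and $z_j \to 0$. Therefore
\begin{equation}\label{eq:b}
\begin{aligned}
&\text{type 1:} \quad & |b_j| &\le 1 - \delta_1/s + o(1), \quad & |b_{s+1}| &= \delta_1 + o(1), \\
&\text{type 2:} \quad & |b_j| &= \delta_2/s + o(1), \quad & |b_{s+1}| &= 1 - \delta_2 + o(1).
\end{aligned}
\end{equation}
So $|b_1| + \cdots + |b_{s+1}|$ is at most $s + o(1)$ for type 1 and $1 + o(1)$ for type 2.

Combining the two steps, the total weight of the large terms at level $l+1$ is at most $\max(sV_1,V_2) + o(1)$ times that at level $l$. By \eqref{eq:V} the large terms have finite total weight. So do the small terms, as the vertical factors are bounded.
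\end{proof}

\begin{corollary}\label{cor:convergence}
The series \eqref{eq:F}, with each $f$ split into the summands of \eqref{eq:f}, converges absolutely on $\cS$ and at the points $(-1,k)$, $k \ge s$, and $(i,-1)$, $i \ge 1$. Moreover $\sum_{\cS} |F| < \infty$ and $\sum_{\textup{families}} |f(e)| < \infty$.
\end{corollary}

\begin{proof}
Throughout the tree, $|x|$ for type 1 and $|y|$ for type 2 are bounded away from $0$ and $\infty$. So for both types $|\al| = O(|\be|)$, $|y|^r = O(1)$ and $|\be|(1/|x| + 1/|y|) = O(|y|^{s-1})$. At a state of $\cS$ we have $m \ge 0$ and $m + |n| \ge 1$. By \eqref{eq:dictionary} and \eqref{eq:decay}, the summand of a term in \eqref{eq:f} then has modulus at most
\[
|c| \, \bigl( 1/|x| + 1/|y| \bigr) \, |\al|^m |\be|^{|n|} |y|^r = O\bigl( w \rho^{m + |n|} \bigr),
\]
uniformly in the term and the state. This is summable over all terms and all states of $\cS$. Moving from $(0,k)$ to $(-1,k)$, or from $(i,0)$ to $(i,-1)$, multiplies each summand by a bounded factor. Finally, $|y_j| < |y_0|$ for $1 \le j \le s$ gives $P(y_0) = O(|y_0|^s)$, so that $f(e) = O(|c_0 y_0^{s-1}|)$ by \eqref{eq:T}.
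\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $s \in \Nat$, $q \in [0,1]$ and $0 < \rho < 1$. The SED process is ergodic, and there is a constant $C$ such that its equilibrium distribution satisfies
\begin{equation}
p(i,k) = C F(i,k)
\end{equation}
at every state with $m + |n| \ge 1$ and at $e = (0,s-1)$. The series converges absolutely at these states. On any finite set of states, in particular on $\{ m + |n| \le N \}$ for any $N \ge 0$, the probabilities are the unique solution of the equilibrium equations of that set, given the probabilities outside it.
\end{theorem}

\begin{proof}
The equations of a finite set form a square linear system. A solution of the homogeneous system, extended by zero, vanishes by Lemma~\ref{lem:foster}. So the system is non-singular, which is the last claim.

By \eqref{eq:entrance}, the equations \eqref{eq:free} on $\cS$ involve only points covered by Corollary~\ref{cor:convergence}. Summing family by family, $F$ satisfies them by Lemma~\ref{lem:horizontal}. The initial term has amplitude zero, and all other terms fall into pairs of a large term and its mirror term. Summing pair by pair, $F$ satisfies \eqref{eq:vertical} by Lemma~\ref{lem:vertical}. Hence $F$ satisfies the SED equilibrium equations on $\cS$.

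At the tie states $F(i,si+s-1) = \sum_{\text{families}} f(e) \al^i$ for $i \ge 0$. Divided by $\rho^{(1+s)i}$, this tends to $f_*(e) \ne 0$ as $i \to \infty$, by \eqref{eq:decay} and Corollary~\ref{cor:convergence}. So $F$ is not identically zero.

Define $F$ at the $s-1$ states $(0,k)$, $0 \le k \le s-2$, by solving their equilibrium equations. By \eqref{eq:entrance} this does not affect the equations on $\cS$. Now $F$ is absolutely summable on $\Nat_0^2$, and $F = F\Pi$ at every state other than $e$, with $\Pi$ as in Lemma~\ref{lem:foster}. Both sides have the same sum, so equality holds at $e$ too. By Lemma~\ref{lem:foster}, $|F|$ is a non-zero finite invariant measure, and the process is ergodic. The same lemma shows that $p(e)F - F(e)p$, which vanishes at $e$, vanishes everywhere. As $p(e) > 0$ and $F \not\equiv 0$, we have $F(e) \ne 0$ and can take $C = p(e)/F(e)$.
\end{proof}

The following proposition, proved in the appendices, shows that Theorem~\ref{thm:main} contains \cite[Theorem~5.20]{SAKL}.

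\begin{proposition}\label{prop:compare}\hspace*{1em}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Up to a common non-zero factor, the series \eqref{eq:F} and \eqref{eq:SAKL} agree term by term for $n \ne 0$ and family by family for $n = 0$.
\item The index $N$ of \cite{SAKL} equals $1$.
\end{enumerate}
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The equilibrium distribution of the SED system is generated from the single point $(\rho,\rho)$ by two explicit rules, the interpolation formula \eqref{eq:c} and the reflection \eqref{eq:mirror}. No linear system has to be solved along the tree. The series gives every probability except possibly the $s-1$ for which queue 1 is empty and queue 2 holds at most $s-2$ customers. Like the theorem of \cite{SAKL}, ours is for integer $s$. It would be interesting to find the region of convergence for a rational ratio of service rates.

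\appendix

\section{Proof of Proposition~\ref{prop:compare}(i)}\label{app:series}

We recall the definitions of \cite{SAKL} and match them with ours.

\textit{Product forms.} For $n \ge 1$ the parameters satisfy $(\al\be\La - \be^2\la - \al^2)^s = \be(\al\be s)^s$, and $\mathbf{i}_+(\al,\be)$ has entries $y^r$ with $y = (\al\be\La - \be^2\la - \al^2)/(\al\be s)$. With $x = \al/\be$, this says that $(x,y)$ is a point of type 1 and $y^s = \be$. For $n \le -1$, let $\psi_\pm$ be the roots of $s\psi^2 - (\La - \be)\psi + \la$. The parameters satisfy
\[
0 = \al^2 s^s + \be^2 \la^s - \al\be s^s (\psi_+^s + \psi_-^s) = s^s (\al - \be\psi_+^s)(\al - \be\psi_-^s).
\]
This says that $\al = \be y^s$ for a point $(\be,y)$ of type 2. The entries of $\mathbf{i}_-(\al,\be)$ are
\[
\frac{\Psi(\psi_-)\psi_+^r - \Psi(\psi_+)\psi_-^r}{\Psi(\psi_-) - \Psi(\psi_+)}, \qquad \Psi(\psi) = \frac{\la}{\psi} \Bigl( \frac{\be}{\al}\psi^s - 1 \Bigr),
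\]
and they equal $y^r$ because $\Psi(y) = 0$. By \eqref{eq:dictionary}, the product forms of \cite{SAKL} are ours. Horizontal steps there select the roots with $|\be| < |\al|$, which are the large points. Vertical steps keep $\be$ (and $\mathbf{i}_+$) and select $|\al'| < |\be|$, which gives the mirror image. So the trees coincide.

\textit{Coefficients.} The vertical ratio $\nu/\eta$ is defined as $-(1 - \la/x)/(1 - \la/x')$ for type 1 and $-(s - \la/y)/(s - \la/y')$ for type 2. This is \eqref{eq:mirror}.

Given $\al$ with $0 < |\al| < 1$, call $\phi$ an \textit{$\al$-correction} if it has the form $\al^m h(r)$ for $n = 0$ and is a linear combination of the large product forms with $xy^s = \al$ elsewhere, of type 1 for $n \ge 1$ and of type 2 for $n \le -1$. In \cite{SAKL}, the initial solution is a $\rho^{1+s}$-correction solving \eqref{eq:free}. A horizontal step adds an $\al$-correction to a small product form, restricted to its own region, so that the sum solves \eqref{eq:free}. (The equations are imposed there for $m \ge 1$. They then hold for all $m \in \Int$, since $m$ enters only through the factor $\al^m$.) The functions \eqref{eq:f} meet these requirements, with the amplitudes as $\eta$ and $\nu$. It remains to check that there is no other choice.

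Let $\phi$ be an $\al$-correction solving \eqref{eq:free}. Since $\al^m \be^{|n|} = \al^{m+|n|} (\be/\al)^{|n|}$, it is absolutely summable over $\Omega$, and so is $f_*$. Set $f_*(e)\phi - \phi(e)f_*$ to zero outside $\Omega$. By \eqref{eq:entrance} the result still satisfies \eqref{eq:free} on $\Omega$, so it vanishes by Lemma~\ref{lem:foster}. Thus $\phi$ is a multiple of $f_*$ on $\Omega$. If $\al \ne \rho^{1+s}$, comparison along the tie states shows that the multiple is zero. As the $y_j$ are distinct, the values on $\Omega$ determine all coefficients. So every horizontal step is unique, and the initial solution is unique up to a factor.

In \cite{SAKL} this factor is fixed by giving the term of type 2 in the initial solution amplitude $1$. In $f_*$ that amplitude is non-zero by \eqref{eq:c}, since $D(1 - \tau + \tau y_{s+1}/\rho) = y_{s+1}((1-q)s + qG/\rho) \ne 0$. \qed

\section{Proof of Proposition~\ref{prop:compare}(ii)}\label{app:N}

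Let the indices $1,\ldots,s$ have type 1 and the index $s+1$ type 2. Put $(\zeta_j^\pm,\mu_j^\pm) = (x_\pm,x_\pm)$ for type 1 and $(y_\pm,y_\pm^s)$ for type 2, and
\[
\kappa_j = \mu_j^-/\mu_j^+ < 1, \qquad \gamma_j = (1 - \zeta_j^-)/(\zeta_j^+ - 1).
\]
Let $H_{jt}$ be the upper limit, as $l \to \infty$, of the amplitude ratios $|\eta/\nu|$ from small terms of the type of $j$ to large terms of the type of $t$ in the same family. In this notation, the matrices in the proof of \cite[Theorem~5.17]{SAKL} are
\[
R^{(1)}_{jt}(m,n) = \gamma_j \kappa_j^m H_{jt} \Bigl( \frac{\mu_j^-}{\mu_t^+} \Bigr)^{|n|}, \qquad
R^{(2)}_{jt}(m,n) = H_{jt} \gamma_t \kappa_t^m \Bigl( \frac{\mu_j^-}{\mu_t^+} \Bigr)^{|n|},
\]
and $R^{(3)}(m) = R^{(2)}(m,0)$. The index $N$ is the least non-negative integer such that the first two have spectral radius below $1$ for $m + |n| > N$, and the third for $m \ge N$.

A term other than the initial one has weight $|a\al|/|x - y|$. Hence $H_{jt} = B_{jt}\, \zeta_t^+/\zeta_j^-$, where $B_{jt}$ is the corresponding upper limit of the weight ratios $|b_t|$. Conjugation by diagonal matrices turns both $R^{(1)}(m,n)$ and $R^{(2)}(m,n)$ into the non-negative matrix with entries
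\[
\gamma_j\, \frac{\zeta_j^+}{\zeta_j^-}\, \kappa_j^{m + |n|} B_{jt} .
\]
For $m + |n| \ge 1$, its row sums are at most $\max(sV_1,V_2) < 1$ by \eqref{eq:limitroots}, \eqref{eq:V} and \eqref{eq:b}. So $N \le 1$.

For $m = n = 0$, note that $W(s-1) = 0$ means $b_1 + \cdots + b_{s+1} = 1$, so each row sum of $B$ is at least $1$. Also
\[
\gamma_j\, \frac{\zeta_j^+}{\zeta_j^-} = \frac{1/\zeta_j^- - 1}{1 - 1/\zeta_j^+} > 1,
\]
because $1/\zeta_j^- + 1/\zeta_j^+ = \La/\la > 2$. So $R^{(3)}(0)$ has spectral radius greater than $1$, and $N = 1$. \qed

\end{document}
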